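# Pattern-Bounded Broadcast Networks: A Complete Classification of Coverability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical finite-state processes occupy the nodes of a graph and broadcast messages to their neighbors. Coverability asks whether, on some graph, some process can reach a given state. Guillou, Sangnier and Sznajder proved it decidable for processes with two phases of broadcasts or receptions, and undecidable for six. We replace the bound on phases by an arbitrary subword-closed set of permitted patterns of broadcasts and receptions. For every such set we determine whether the problem is NL-complete, P-complete, ExpSpace-complete or undecidable. Decidability depends only on the number of *early* broadcasts, those after which a process receives and then broadcasts again. The problem is ExpSpace-complete for every fixed bound on this number, and 2-ExpSpace-complete when the bound is part of the input. We also treat trees of bounded height. With three or more phases, coverability is ExpSpace-complete at height one, 2-ExpSpace-complete at height two, and Ackermann-hard at height three.

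## 1 Introduction

*Parameterized verification.* A protocol meant for any number of participants has infinitely many instances, and a safety proof must cover all of them. German and Sistla [8] showed that this can be done automatically for anonymous processes that communicate by rendez-vous, because it suffices to count the processes in each state.

*Broadcasts over a graph.* In the model of Delzanno, Sangnier and Zavattaro [6], a message reaches only the neighbors of its sender in an unknown graph. Coverability is then undecidable. It becomes decidable if the length of simple paths is bounded [6], but the resulting problem is $\mathbf F_{\varepsilon_0}$-complete [2]. On trees of height $d$, Balasubramanian and Schmidt [3] proved it $\mathbf F_{\Omega_d}$-complete, where $\Omega_1=\omega$ and $\Omega_{d+1}=\omega^{\Omega_d}$.

*Restricting the processes.* Guillou, Sangnier and Sznajder [9] allow each process only $k$ phases, each made of broadcasts or of receptions. They show that coverability is ExpSpace-complete for $k=1$, decidable for $k=2$ and undecidable for $k\ge6$. On lines it is in P for $k\le2$ and undecidable for $k\ge4$. Phase bounds therefore give under-approximations that soon stop being decidable. Delpy, Muscholl and Sutre [5] study rendez-vous on trees, where a phase is a period of communication with the parent only or with the children only. In that model coverability is ExpSpace-complete for a fixed number of phases and 2-ExpSpace-complete when the number is part of the input.

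*Our contributions.* A bound on phases is one example of a subword-closed constraint on the order of broadcasts and receptions. We classify all such constraints, on arbitrary graphs and on lines (Theorem 3.4). Coverability is decidable exactly when the constraint bounds the number of early broadcasts.

The decidability theorem of [9] is the case of no early broadcast. We extend it to any bound, and hence to protocols with arbitrarily many phases, with matching upper and lower complexity bounds (Theorem 3.5). This yields an increasing sequence of under-approximations, each decidable in ExpSpace, that eventually contains every execution. Finally, for three or more phases, we show that two is the greatest height of trees for which the complexity is elementary (Theorem 3.6).

Section 3 states the results, Section 4 proves the lower bounds, and Sections 5 and 6 give the algorithms. From [9] we take the reduction to trees and the idea of synchronizing two senders by making untimely messages fatal. Describing a subtree by its exchanges with its parent is close to the interface languages of [5]. Summarizing a process by its states at a bounded number of cut points comes from context-bounded analysis [1].

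## 2 Preliminaries

### 2.1 Networks of processes

A *protocol* is a tuple $P=(Q,\Sigma,q_{in},\Delta)$ of states, messages, an initial state and transitions, all finite. A transition is labelled by a broadcast $!!a$, a reception $?a$, or the internal action $\tau$.

We write $q\leadsto_a q'$, and say that the process *hears* $a$, in either of two cases:

- $(q,?a,q')\in\Delta$, and then $a$ is *received*;
- no transition $?a$ leaves $q$ and $q'=q$, and then $a$ is *ignored*.

Every message can thus be heard in every state.

A *topology* is a finite undirected graph without self-loops. Its nodes are the processes, and they all start in $q_{in}$. In a step, one process either takes a $\tau$-transition, or takes a transition $!!a$ while each of its neighbors hears $a$. An *execution* is a finite sequence of steps from the initial configuration.

### 2.2 Verification problem

For a family $\mathcal S$ of topologies, $\mathrm{Cover}[\mathcal S]$ asks, given $P$ and a state $q_f$, whether some execution on some topology of $\mathcal S$ brings some process to $q_f$. We consider all graphs, lines, and rooted trees of height at most $d$, written $\mathsf{Graphs}$, $\mathsf{Lines}$ and $\mathsf{Trees}_d$.

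**Theorem 2.1 ([9]).** *A state is coverable on some graph if and only if it is coverable at the root of some tree.*

A *VASS* is a finite automaton with counters over $\mathbb N$, initially zero. Each transition increments a counter, decrements a positive counter, or is *free*, meaning that it leaves the counters unchanged. To *move a token* from $x$ to $y$ is to decrement $x$ and then increment $y$. Reachability of a control state is ExpSpace-complete [10, 11]. In a *labelled* VASS $V$, each transition also carries a letter or $\varepsilon$, and $L(V)$ is the set of labels of all runs from the initial configuration.

## 3 Pattern-Bounded Protocols

The *profile* of a path of $P$ from $q_{in}$ is the word obtained by writing $\mathsf b$ for each broadcast and $\mathsf r$ for each reception.

**Definition 3.1.** For $T\subseteq\{\mathsf b,\mathsf r\}^*$, a protocol is *$T$-bounded* if all its profiles belong to $T$. We write $\mathrm{Cover}_T[\mathcal S]$ for coverability restricted to these protocols. A *pattern language* is a nonempty set $T$ closed under deleting letters.

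For example, let $T_k$ consist of the words $w\mathsf r^j$, where $j\ge0$ and $w$ has at most $k$ maximal blocks of equal letters. The $k$-phase-bounded protocols of [9] are $T_k$-bounded. Conversely, recording the current phase in the state makes a $T_k$-bounded protocol $k$-phase-bounded without changing its executions, so we identify the two notions. We have $T_1=\mathsf b^*\mathsf r^*$, $T_2=\mathsf r^*\mathsf b^*\mathsf r^*$ and $T_3=\mathsf b^*\mathsf r^*\mathsf b^*\mathsf r^*$.

**Definition 3.2.** A broadcast on a path is *early* if the path later contains a reception and, after that reception, another broadcast. The *index* of $P$ is the supremum of the number of early broadcasts on its paths from $q_{in}$.

The 2-phase-bounded protocols are exactly those of index 0. A finite index is less than $|Q|$, since otherwise a cycle containing an early broadcast could be repeated. A finite index bounds neither the number of receptions nor the length of the last broadcast phase.

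**Proposition 3.3.** *For every $P$ and $m$ there is a protocol $P^{(m)}$ of index at most $m$, with $m+3$ copies of each state of $P$, whose executions project exactly onto the executions of $P$ in which every process makes at most $m$ early broadcasts.*

*Proof.* Annotate states with $0,\dots,m$, *last* or *mute*, starting from $0$. A broadcast leads from $i<m$ to $i+1$, leads from $m$ or *last* to *last*, and is disabled in *mute*. A reception leads from *last* to *mute*. All other transitions keep the annotation.

Each copy of a state receives the same messages as the original, so executions project. A path of $P$ fails to lift exactly when its $(m+1)$-th broadcast is early. ∎

Hence $q_f$ is coverable in $P$ if and only if one of its copies is coverable in some $P^{(m)}$. We now state our results.

**Theorem 3.4.** *For every pattern language $T$, the first applicable row of this table gives the complexity of coverability.*

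| Condition | $\mathrm{Cover}_T[\mathsf{Graphs}]$ | $\mathrm{Cover}_T[\mathsf{Lines}]$ |
|---|---|---|
| $\mathsf b^*\mathsf{rb}\subseteq T$ | undecidable | undecidable |
| $\mathsf r^*\subseteq T$ and $\mathsf{bb}\in T$ | ExpSpace-complete | NL-complete |
| $\mathsf{rrb}\in T$ | P-complete | NL-complete |
| all other cases | NL-complete | NL-complete |

The languages $T_1$ and $T_2$ fall in the second row, and $T_k$ for $k\ge3$ in the first. The number of phases does not determine the row, however. Allowing at most one reception per process is in the first row, whereas allowing at most a hundred broadcasts is in the second.

**Theorem 3.5.** *For protocols of size $n$ and index $m$, $\mathrm{Cover}[\mathsf{Graphs}]$ is decidable in space $2^{n^{O((m+1)^2)}}$. On the class of all protocols of finite index it is 2-ExpSpace-complete.*

**Theorem 3.6.** *Fix $k\ge3$. Then $\mathrm{Cover}_{T_k}[\mathsf{Trees}_1]$ is ExpSpace-complete, $\mathrm{Cover}_{T_k}[\mathsf{Trees}_2]$ is 2-ExpSpace-complete, and $\mathrm{Cover}_{T_k}[\mathsf{Trees}_{2d+1}]$ is $\mathbf F_{\Omega_d}$-hard for every $d\ge1$.*

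We do not determine the exact complexity at a fixed height $h\ge3$, where [3] gives the upper bound $\mathbf F_{\Omega_h}$.

## 4 Undecidability and Hardness Results

Our protocols consist of *roles*. The state $q_{in}$ has a $\tau$-transition to the first state of each role. On any message it moves to a *sink*, which has no outgoing transition. In the executions that we construct, all processes choose their roles first.

### 4.1 Undecidability with a single reception

A tiling system has a finite set of tiles, horizontal and vertical compatibility relations, and four sets of tiles permitted on the four borders. It is undecidable whether it tiles some nonempty rectangle with at least two columns, by the usual encoding of Turing machine computations [7].

A *column* is a word $t_1\cdots t_h\dashv$ in which $t_1$ is a bottom tile, $t_h$ is a top tile, consecutive tiles are vertically compatible, and $\dashv$ is an end marker. Let $H$ be the horizontal relation together with the pair $(\dashv,\dashv)$.

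**Lemma 4.1.** *If a pattern language $T$ contains $\mathsf b^*\mathsf{rb}$, then $\mathrm{Cover}_T[\mathsf{Graphs}]$ and $\mathrm{Cover}_T[\mathsf{Lines}]$ are undecidable.*

*Proof.* With its initial $\tau$-transition a process chooses a color $j\in\mathbb Z_3$, a kind (*first*, *inner* or *last*) and a bottom tile. It then broadcasts a column beginning with that tile. A first process uses only left tiles and a last process only right tiles.

While it sends its column, its state holds the next symbol $t$ and the parity $e\in\mathbb Z_2$ of the number of symbols already sent. It broadcasts $(j,t,e)$ and chooses the following symbol in the same transition. In such a state it ignores

- the messages $(j-1,s,e)$ with $(s,t)\in H$, and
- the messages $(j+1,s,e+1)$ for all $s$.

Every other message sends it to the sink.

After sending $\dashv$, a first process broadcasts $ok_j$. An inner process receives $ok_{j-1}$ and then broadcasts $ok_j$. A last process receives $ok_{j-1}$ and enters $q_f$. There are no other transitions, so every profile is a subword of a word in $\mathsf b^*\mathsf{rb}$.

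Given a tiling, take a line with one process per column, colored $0,1,2,0,\dots$. Let the processes send their symbols row by row from left to right, ending with a row of markers. All these messages are ignored. Then pass the messages $ok$ from left to right. This covers $q_f$.

Conversely, suppose that on some graph a process $v$ of color $j+1$ receives $ok_j$ from a neighbor $u$. Both have sent a whole column without entering the sink. In particular, neither was in $q_{in}$ when the other broadcast.

Assume that at some moment each has sent $i$ symbols, none of them $\dashv$. If $v$ sent next, its message $(j+1,\cdot,i\bmod 2)$ would put $u$ in the sink. So $u$ sends next, say the symbol $s$. Since $v$ survives, its next symbol $t$ satisfies $(s,t)\in H$. If $s={\dashv}$, then $t={\dashv}$ and both columns end. Otherwise $t\ne{\dashv}$, and a second message from $u$ would have the wrong parity for $v$. So $v$ sends $t$ first, and the assumption holds for $i+1$.

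The two columns therefore have equal length and are horizontally compatible. Following the messages $ok$ backwards in time from $q_f$ leads to a first process, and the columns along this chain form a tiling. ∎

The same criterion applies to regular constraints that never forbid a reception, even if they are not closed under subwords.

**Corollary 4.2.** *Let $T$ be regular and prefix-closed, with $\mathsf b\in T$ and $T\mathsf r\subseteq T$. If the words of $T$ have boundedly many early broadcasts, then $\mathrm{Cover}_T[\mathsf{Graphs}]$ is in ExpSpace. Otherwise it is undecidable.*

*Proof.* The first case follows from Theorem 3.5. In the second, pumping gives $xy^*z\subseteq T$, where $y$ contains $\mathsf b$ and $z$ has $\mathsf{rb}$ as a subword.

Refine the roles above to follow this shape. One $\mathsf b$ in each copy of $y$ sends a symbol, and the chosen $\mathsf r$ and $\mathsf b$ of $z$ handle the messages $ok$ where required. All other letters broadcast or receive a new message $\sharp$, which is ignored wherever it is not expected. An intermediate state has the same receptions into the sink as the state it refines. Add a role that only broadcasts $\sharp$ once.

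This protocol is $T$-bounded, and the argument that extracts a tiling is unchanged. For the other direction, attach enough leaves with the new role to each process of the line. ∎

### 4.2 Listeners

The *listener* of a finite automaton over $\Sigma$ is the role that reads letters by receptions and takes $\varepsilon$-transitions by $\tau$. It goes to the sink on any message for which its current state has no transition. A listener in an accepting state has therefore read the sequence of *all* messages broadcast so far by its neighbors.

A *controller* is a listener that can move by $\tau$ from its accepting states to $q_f$. An *auditor* is a listener that can broadcast one designated message from its accepting states and then stops.

**Lemma 4.3.** *Let $T$ be a pattern language.*

1. *$\mathrm{Cover}_T$ is NL-hard on graphs and on lines.*
2. *If $\mathsf{rrb}\in T$, it is P-hard on graphs.*
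3. *If $\mathsf r^*\subseteq T$ and $\mathsf{bb}\in T$, it is ExpSpace-hard on graphs and on $\mathsf{Trees}_1$.*

*Proof.* (1) Protocols with only $\tau$-transitions encode reachability in directed graphs.

(2) For a Horn clause $y\wedge z\to x$, take the role $?y\,?z\,!!x$. For a fact $x$, take the role $!!x$. A broadcast of the goal leads to $q_f$. By induction on time, only derivable atoms are broadcast. Conversely, a derivation tree of the goal, executed in postorder, covers $q_f$.

(3) We adapt the reduction of [9]. Given a VASS, take a role $!!x^+\,!!x^-$ for each counter $x$. The controller is the VASS read as an automaton, with $x^+$ for increments and $x^-$ for decrements. Every $x^-$ that it hears is preceded by its own $x^+$ from the same neighbor, so it follows a valid run. Conversely, every run is realized on a star with one leaf per increment. ∎

### 4.3 Storing words and trees with three phases

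To store a word, a process announces it twice and has its neighbors compare the two announcements.

Each *sort* $j$ has a regular set $W_j$ of words and its own *write channels* and *read channels*. Every word of $W_j$ begins with an opening letter of sort $j$, ends with a closing letter of sort $j$, and contains no other such letter. A *session* on a channel $\gamma$ of sort $j$ is a sequence of messages $(\gamma,\alpha_1)\cdots(\gamma,\alpha_l)$ whose *content* $\alpha_1\cdots\alpha_l$ is in $W_j$.

A *clerk* of sort $j$ does the following, and has no other transitions:

1. It broadcasts a session on a write channel of sort $j$.
2. It broadcasts a session with the same opening letter on a read channel of sort $j$.
3. It receives a fixed, possibly empty, sequence of *confirmations*.
4. It broadcasts $ok_j$.

A protocol made of clerks, auditors and a controller is $T_3$-bounded. A sequence of messages is *tidy* if its projection on each channel is a concatenation of sessions.

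**Lemma 4.4.** *Suppose that the sequence of all messages broadcast so far by the neighbors of a process is tidy. Then each session in it has a single author. Distinct read sessions have distinct authors, and each of them completed its own write session in the sequence before opening its read session. If there are as many messages $ok_j$ as read sessions of sort $j$, then the authors of all these read sessions have broadcast $ok_j$.*

*Proof.* The number of neighbors in the middle of a session on a channel equals the number of opening letters minus the number of closing letters sent on it. By tidiness this never exceeds one, so each session has one author. The rest holds because a clerk writes, reads and sends $ok_j$ at most once each, in this order. ∎

A *transducer-defined Petri net* is given by two words $w_{in},w_f\in\Lambda^\ell$ and three finite automata that read tuples of words letter by letter. Its places are the words of $\Lambda^\ell$. The automata specify its transitions, which have the forms $x\to y$, $x\to(y,z)$ and $(x,y)\to z$. Deciding whether a token can be put on $w_f$, starting from one token on $w_{in}$, is 2-ExpSpace-complete [4]. This problem is also used for the lower bound in [5].

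**Lemma 4.5.** *Coverability is 2-ExpSpace-hard for $T_3$-bounded protocols of finite index, both on graphs and on $\mathsf{Trees}_2$.*

*Proof.* Use one sort, with $W=\langle\Lambda^\ell\rangle$, two write channels and two read channels. For $1\le i\le\ell$, auditor $i$ accepts one write session followed by one read session with the same $i$-th letter of $\Lambda$, and broadcasts $yes_i$. The confirmations are $yes_1\cdots yes_\ell$.

A clerk receives $yes_i$ only after both its sessions, so these are the two sessions that the auditor checked. Thus a clerk that sends $ok$ has read the word it wrote.

The controller accepts a write session for $w_{in}$, then any number of *rounds*, then a read session for $w_f$ followed by $ok$. A round corresponds to a transition of the net. It has a read session for each input place and a write session for each output place, on distinct channels and interleaved letter by letter. It ends with one $ok$ per read session. The controller checks a round by running the corresponding automaton. The protocol has polynomial size and index $2\ell+4$.

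If the controller accepts, Lemma 4.4 matches its read sessions injectively with write sessions of the same content. Each such write session closed before the read session opened, hence before the round of that read session. The rounds therefore form a firing sequence that marks $w_f$.

Conversely, given such a firing sequence, put the controller at the root. Give it one clerk for each token that occurs, and give each clerk $\ell$ auditors. Each clerk writes when its token is created. When the token is consumed, it reads, collects its confirmations and sends $ok$. The clerk of the final token on $w_f$ does the same at the end. ∎

This construction can be nested.

**Lemma 4.6.** *For $d\ge1$, $\mathrm{Cover}[\mathsf{Trees}_d]$ for arbitrary protocols reduces in polynomial time to $\mathrm{Cover}_{T_3}[\mathsf{Trees}_{2d+1}]$.*

*Proof.* Let $P$ be the given protocol, with state set $Q$. Use sorts $0,\dots,d$, each with one write channel and one read channel, and set
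$$W_0=\{\langle_0^q\,\rangle_0 : q\in Q\},\qquad W_j=\bigcup_{q\in Q}\langle_j^q\;W_{j-1}^*\;\rangle_j .$$
The words of $W_j$ describe the $Q$-labelled trees of height at most $j$. Write $y\sqsubseteq x$ if the tree of $y$ is obtained from that of $x$ by deleting proper subtrees and reordering siblings.

Clerks of sort 0 need no confirmation. For $j\ge1$, a clerk of sort $j$ needs the single confirmation $yes_j$, sent by an auditor of sort $j$. This auditor accepts a write session of sort $j$ with content $\langle_j^q x_1\cdots x_s\rangle_j$, followed by a read session of sort $j$ with content $\langle_j^q y_1\cdots y_t\rangle_j$, where $x_i,y_i\in W_{j-1}$. It requires exactly these additional messages:

- after each letter of an $x_i$, the same letter on the write channel of sort $j-1$;
- after each letter of a $y_i$, the same letter on the read channel of sort $j-1$;
- after each $y_i$ and its copy, the message $ok_{j-1}$.

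*Claim A. On any graph, if a clerk of sort $j$ writes $x$, reads $y$ and sends $ok_j$, then $y\sqsubseteq x$.*

For $j=0$ we have $y=x$. For $j\ge1$, the auditor that confirmed the clerk heard only one write and one read session of sort $j$, so their contents are $x$ and $y$. By Lemma 4.4, the words $y_i$ were read by distinct clerks, which wrote distinct factors $x_{\pi(i)}$ and have all sent $ok_{j-1}$. By induction $y_i\sqsubseteq x_{\pi(i)}$, so $y\sqsubseteq x$.

*Claim B. For each $x\in W_j$ there is a tree of height at most $2j$ whose root is a clerk that can write $x$, read $x$ and send $ok_j$.*

For $j=0$ take a single clerk. For $j\ge1$, give the clerk one auditor as a child, and attach to the auditor the trees for $x_1,\dots,x_s$. After each message of the root, these trees supply the messages that the auditor requires. Their roots ignore the only broadcast of the auditor.

The controller accepts the following sequences, in which all sessions have sort $d$:

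1. A write session whose labels are all the initial state of $P$.
2. Any number of rounds. A round interleaves, letter by letter, a read session $y$ and a write session $x$ such that $x$ follows from $y$ by one step of $P$. It ends with $ok_d$.
3. A read session that contains the target state of $P$, followed by $ok_d$.

A step relabels at most one node, its parent and its children. An automaton of polynomial size checks it by guessing the transition and the depth of the active node, and then guessing that node and its parent while reading.

Call a word *good* if it is below, for $\sqsubseteq$, a reachable configuration of $P$ on a tree of height at most $d$. Good words are closed downwards. They are also closed under steps, because additional nodes can always hear a broadcast. By Lemma 4.4 and Claim A, each word read by an accepting controller is below a word written earlier. By induction all these words are good, so the target of $P$ is coverable.

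Conversely, given an execution of $P$ that covers its target, attach to the controller one tree from Claim B for each configuration of the execution. The resulting tree has height at most $2d+1$, and the controller accepts. ∎

Since $\mathrm{Cover}[\mathsf{Trees}_d]$ is $\mathbf F_{\Omega_d}$-hard [3, Theorem 38], all lower bounds in Theorems 3.4–3.6 are now proved.

## 5 Cover in Protocols of Finite Index

We first compute one labelled VASS that describes the behavior of all subtrees, of any height. We then decide whether a root can reach $q_f$ with any number of children that follow this VASS.

### 5.1 Local runs and traces

A *local run* is a sequence of consecutive moves of one process from $q_{in}$. A move is a $\tau$-transition, a broadcast, or a move $q\leadsto_a q'$ attributed to the parent or to a child $i\in\mathbb N$. A child is *active* if some move is attributed to it.

A local run determines words over the letters ${\downarrow}a$ and ${\uparrow}a$, which record the messages going down and up an edge:

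- its *parent trace* has ${\downarrow}a$ for each message heard from the parent and ${\uparrow}a$ for each broadcast;
- the *trace of child $i$* has ${\downarrow}a$ for each broadcast and ${\uparrow}a$ for each message heard from $i$.

The run is *supported* by a language if the traces of all children belong to that language. A *root run* is a local run with no move attributed to the parent.

Let $L_{-1}=({\downarrow}\Sigma)^*$, and let $L_{h+1}$ be the set of parent traces of local runs supported by $L_h$. Call a language *stable* if it is closed under prefixes and under appending letters ${\downarrow}a$. By induction, the $L_h$ are stable and increasing. Let $L$ be their union.

**Lemma 5.1.** *The state $q_f$ is coverable at the root of a tree of height at most $h$ if and only if some root run supported by $L_{h-1}$ ends in $q_f$.*

*Proof.* Projecting an execution on each node gives the required local runs.

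Conversely, unfolding the definition gives a tree of height at most $h$ with a local run at each node, such that the two ends of every edge agree on its trace. Regard a broadcast and the moves that hear it as one event. Merge the runs into one sequence, adding the nodes one at a time from the root down. When a node is added, the events it shares with the nodes already merged are its own broadcasts and those of its parent. Both sequences order these events in the same way, so they can be merged. The final sequence is an execution. ∎

### 5.2 A VASS for all subtrees

Fix $P$ of index $m$. A *solo path* consists of $\tau$-transitions, broadcasts, and ignored messages from the parent, labelled respectively $\varepsilon$, ${\uparrow}a$ and ${\downarrow}a$.

Let $\mathcal A$ be a finite automaton with a stable language and with all states accepting. We define a labelled VASS $V(\mathcal A)$ for a process whose children follow $\mathcal A$. Its main control states are pairs $(q,u)$, where $u\in\Sigma^{\le m}$ lists the broadcasts made so far. It has a counter $(s,i)$ for each state $s$ of $\mathcal A$ and each $0\le i\le m$. A token there stands for a child in state $s$ that has heard $i$ broadcasts.

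From $(q,u)$ the VASS can:

1. take a $\tau$-transition of $P$, or hear $a$ from the parent with label ${\downarrow}a$;
2. if $|u|<m$, take a broadcast of $a$ with label ${\uparrow}a$ and append $a$ to $u$;
3. create a token on $(s_0,0)$, where $s_0$ is the initial state of $\mathcal A$;
4. move a token from $(s,i)$ to $(s',i)$ if $s\xrightarrow{\varepsilon}s'$;
5. move a token from $(s,i-1)$ to $(s',i)$ if $i\le|u|$ and $s\xrightarrow{\downarrow u_i}s'$;
6. move a token from $(s,|u|)$ to $(s',|u|)$ and go to $(q',u)$, if $s\xrightarrow{\uparrow a}s'$ and $q\leadsto_a q'$;
7. leave the main control states for good, follow a solo path from $q$, and then read any letters ${\downarrow}a$, all by free transitions.

Items 3–6 are labelled $\varepsilon$. The language of $V(\mathcal A)$ is stable.

**Lemma 5.2.** *$V(\mathcal A)$ has a run labelled $\sigma$ to some main control state $(q,u)$ if and only if some local run with at most $m$ broadcasts, supported by $L(\mathcal A)$, has parent trace $\sigma$ and ends in $q$.*

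*Proof.* Given the local run, represent each active child by a token that follows a path of $\mathcal A$ for its trace.

Conversely, give the tokens identities and make each one a child. A token emits only when it has read all broadcasts made so far. Hence the trace of that child is the word read by the token, followed by letters ${\downarrow}a$. It belongs to $L(\mathcal A)$ by stability. ∎

A *seed* is a pair $(\sigma,q)$, where $q\in Q$ and $\sigma$ has at most $m$ letters $\downarrow$ and at most $m$ letters $\uparrow$. For a set $F$ of seeds, the automaton $\mathcal A_F$ chooses $(\sigma,q)\in F$, reads $\sigma$, and then follows a solo path from $q$. At any moment, even before choosing a seed, it may switch to a state that reads only letters ${\downarrow}a$. All its states are accepting.

Let $\Phi(F)$ be the set of seeds $(\sigma,q)$ that satisfy the conditions of Lemma 5.2 for $\mathcal A_F$. The map $\Phi$ is monotone. Put $F_{-1}=\emptyset$ and $F_{h+1}=\Phi(F_h)$.

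**Lemma 5.3.** *For every $h\ge-1$:*

- (a) *$L(\mathcal A_{F_h})\subseteq L_h$;*
- (b) *$\mathcal A_{F_h}$ accepts every word of $L_h$ with at most $m$ letters $\downarrow$;*
- (c) *$L(V(\mathcal A_{F_h}))=L_{h+1}$.*

*Proof.* Statements (a) and (b) hold for $h=-1$. Assume them for $h$. We prove (c) for $h$, and (a) and (b) for $h+1$.

A word of $V(\mathcal A_{F_h})$ has the form $\sigma wz$, where $\sigma$ comes from a local run as in Lemma 5.2, $w$ labels a solo path continuing it, and $z\in({\downarrow}\Sigma)^*$. By (a), the local run is supported by $L_h$. The solo path only appends letters $\downarrow$ to the traces of the children. Stability gives $\sigma wz\in L_{h+1}$. Since $L(\mathcal A_{F_{h+1}})\subseteq L(V(\mathcal A_{F_h}))$, this also proves (a) for $h+1$.

Now let $x\in L_{h+1}$. By stability we may assume that $x$ ends with a letter $\uparrow$. Take a local run for $x$, supported by $L_h$, that ends with this broadcast. Split it as $\lambda\lambda'$ just after its last reception, with $\lambda$ empty if there is none.

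Every broadcast of $\lambda$ is early, so there are at most $m$ of them. The traces of the children in $\lambda$ thus have at most $m$ letters $\downarrow$, and by (b) the run $\lambda$ is supported by $L(\mathcal A_{F_h})$. In $\lambda'$ all messages are ignored, and erasing those from children leaves a solo path. Hence $x\in L(V(\mathcal A_{F_h}))$, which proves (c).

If moreover $x$ has at most $m$ letters $\downarrow$, then the parent trace and the last state of $\lambda$ form a seed of $F_{h+1}$. This proves (b) for $h+1$. ∎

There are finitely many seeds, so the sets $F_h$ reach a limit $F$, and $L=L(V(\mathcal A_F))$.

### 5.3 The root

The root may receive after its last broadcast phase. Its children can therefore react usefully to a word of unbounded length, and each child has its own counters. We show that it suffices to keep the counters of boundedly many children.

Call a labelled VASS *$\kappa$-simple* if, in each of its runs, all transitions labelled $\uparrow$ lie within at most $\kappa$ disjoint factors made of free transitions. The VASS $V(\mathcal A)$ is $(m+1)$-simple: take one factor for each use of item 2 and one for item 7.

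**Lemma 5.4.** *Let $\kappa\ge1$. Suppose that every profile of $P$ has at most $\kappa$ blocks of letters $\mathsf b$, and let $V$ be $\kappa$-simple with a stable language. Whether some root run supported by $L(V)$ ends in $q_f$ is decidable in space $2^{N^{O(\kappa)}}$, where $N=|P|+|V|+\kappa$.*

*Proof.* A root run factors as $\mu_0\beta'_1\mu_1\cdots\beta'_\kappa\mu_\kappa$, where the $\mu_i$ contain no broadcast, the $\beta'_i$ contain no reception, and factors may be empty. Erasing the ignored messages from $\beta'_i$ leaves a path $\beta_i$ of $\tau$-transitions and broadcasts. Call a tuple $\beta=(\beta_1,\dots,\beta_\kappa)$ of such paths a *schedule*.

A word *fits* $\beta_i$ if it is obtained by walking along $\beta_i$, writing ${\downarrow}a$ at each broadcast of $a$, and inserting letters ${\uparrow}a$ at states that ignore $a$. The trace of each child has the form
$$x_0\,y_1\,x_1\cdots y_\kappa\,x_\kappa,$$
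where $x_i\in({\uparrow}\Sigma)^*$ is heard during $\mu_i$ and $y_i$ fits $\beta_i$. Ignored messages do not change the state of the root. So once $\beta$ is fixed, different children can choose their words $y_i$ independently.

*Outlines.* An *outline* is a sequence of at most $2\kappa$ *jumps* $(i,c,c')$, where $c,c'$ are control states of $V$ and the numbers $i\in\{0,\dots,\kappa\}$ are nondecreasing. There are $N^{O(\kappa)}$ outlines. Performing a jump changes the control state from $c$ to $c'$ and keeps the counters.

An outline is *feasible* for $\beta$ if $V$ can pass from its initial configuration through stages $0,\dots,\kappa$ as follows. In stage $i$ it first reads a word that fits $\beta_i$, if $i\ge1$. It then performs the jumps numbered $i$ in order, interleaved with $\varepsilon$-transitions.

An *output path* is a path of free transitions labelled $\uparrow$ or $\varepsilon$. It *fills* the jump $(i,c,c')$ if it leads from $c$ to $c'$. We use two facts.

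(i) Every child whose trace is in $L(V)$ has a feasible outline whose jumps numbered $i$ can be filled so as to spell $x_i$. Indeed, take a run of $V$ on the trace. Intersect its at most $\kappa$ free factors with the $\kappa+1$ factors that read the words $x_i$. There are at most $2\kappa$ nonempty intersections, and we replace each by a jump.

(ii) Take a feasible outline, fill its first $l-1$ jumps, and follow any output path from the source of jump $l$. Since output paths do not touch the counters, this gives a run of $V$. Its label is $x_0y_1\cdots y_ix_i$, where $i$ is the number of jump $l$ and the chosen output paths spell the words $x_0,\dots,x_i$. By stability, appending the broadcasts of $\beta_{i+1},\dots,\beta_\kappa$ as letters $\downarrow$ keeps the label in $L(V)$.

*Algorithm.* Enumerate all sets $O$ of nonempty outlines and all states $p_1,p'_1,\dots,p_\kappa,p'_\kappa$ of $P$. Accept if both tests below succeed for some choice.

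The first test looks for the parts $\mu_i$. It uses a VASS with control states $(q,i)$, where $q\in Q$ and $0\le i\le\kappa$. A token on counter $(o,l,c)$ is a child with outline $o\in O$ that has reached control state $c$ while filling jump $l$. The VASS can:

- take a $\tau$-transition of $P$, or pass from $(p_i,i-1)$ to $(p'_i,i)$;
- create a token at the source of the first jump of an outline;
- move a token along a free $\varepsilon$-transition, or from the target of its current jump to the source of its next jump;
- move a token along a free transition labelled ${\uparrow}a$ and pass from $(q,i)$ to $(q',i)$, provided that $q\leadsto_a q'$ and that the current jump of the token is numbered $i$.

The test asks whether $(q_f,\kappa)$ is reachable from $(q_{in},0)$.

The second test asks for a schedule, with each $\beta_i$ leading from $p_i$ to $p'_i$, for which all outlines of $O$ are feasible. It uses a VASS that guesses the schedule step by step and runs one copy of $V$ per outline, with disjoint counters. Each broadcast is passed to the copies one after another, with no other move in between. Between broadcasts, a copy may take $\varepsilon$-transitions, and transitions ${\uparrow}a$ such that the current state of the path ignores $a$. At the end of each stage the copies perform their jumps in turn. The control state of a copy and its position in its outline are stored as a single token, so no product of control states is formed.

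Both VASS have size $N^{O(\kappa)}$, which gives the space bound by [11].

*Correctness.* Suppose that a supported root run reaches $q_f$. Let $O$ consist of the nonempty outlines given by (i), and let $p_i,p'_i$ be the ends of $\beta_i$. Then both tests succeed.

Conversely, suppose that both succeed. Take the parts $\mu_i$ from the first test, with one child per token. Take $\beta$ and the witnesses of feasibility from the second. By (ii), each token yields a trace in $L(V)$ that agrees with its emissions. Inserting the ignored messages of these traces into the paths $\beta_i$ gives a supported root run to $q_f$. ∎

### 5.4 Putting the bounds together

**Proof of Theorem 3.5.** There are $n^{O(m+1)}$ seeds, and every $V(\mathcal A_{F_h})$ has size $n^{O(m+1)}$. Whether a seed $(\sigma,q)$ lies in $\Phi(F_h)$ is a control-state reachability question for the product of this VASS with $\sigma$. So the limit $F$ can be computed in space $2^{n^{O(m+1)}}$.

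By Theorem 2.1 and Lemmas 5.1 and 5.3, the state $q_f$ is coverable if and only if some root run supported by $L(V(\mathcal A_F))$ ends in it. Every block of broadcasts except the last consists of early broadcasts. Lemma 5.4 therefore applies with $\kappa=m+1$ and gives the stated bound.

As $m<n$, this bound is at most doubly exponential. Hardness is Lemma 4.5. ∎

**Proof of Theorem 3.6.** Only the upper bounds remain. We first move the target to the root. Add states $f,f'$, a message $found$, transitions $(q_f,\tau,f)$ and $(f,!!found,f')$, and a reception $(q,?found,f)$ from every old state $q$. On any tree, $q_f$ is coverable at some node if and only if $f'$ is coverable at the root. Profiles now have at most $\kappa=k+1$ blocks of letters $\mathsf b$.

The language $L_0$ is accepted by the finite automaton $\mathcal A_0$ on $Q$ that labels $\tau$-transitions by $\varepsilon$, broadcasts by ${\uparrow}a$ and moves $\leadsto_a$ by ${\downarrow}a$. This is a 1-simple VASS. Lemmas 5.1 and 5.4 give the ExpSpace bound at height one.

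For height two we build a $\kappa$-simple VASS for $L_1$. Take $V(\mathcal A_0)$ with $\kappa$ in place of $m$, and drop items 2 and 7. Let $u$ now be a list of relations $M_i\subseteq Q\times Q$. In item 5, a token moves from $(s,i-1)$ to $(s',i)$ when $(s,s')\in M_i$.

If $|u|<\kappa$, the VASS may follow a solo path by free transitions, keeping in its control a relation $M$ that is initially the identity:

- At a broadcast of $a$, it composes $M$ with $\leadsto_a$.
- At each state $q$ of the path, it composes $M$ with the reachability relation of $P$ restricted to $\tau$-transitions and broadcasts of messages that $q$ ignores.
- When the path ends, it appends $M$ to $u$ and returns to the main control states.

While a process receives nothing, its leaves evolve independently of one another. The relation $M$ consists exactly of the pairs of states between which a leaf can move during the solo path. Each block of broadcasts is one such path. The proof of Lemma 5.2, with blocks in place of single broadcasts, thus shows that the language is $L_1$.

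This VASS is $\kappa$-simple and has size $2^{O(\kappa n^2)}$. Lemmas 5.1 and 5.4 give the 2-ExpSpace bound. ∎

## 6 Polynomial Time and Logarithmic Space

Call a rooted tree a *$(D,D')$-tree* if its root has at most $D$ children and every other node has at most $D'$.

**Lemma 6.1.** *Fix $m$, $D$ and $D'$. For protocols of index at most $m$, coverability at the root of a $(D,D')$-tree is in P. If $D'=1$, it is in NL.*

*Proof.* Repeat Sections 5.1 and 5.2, allowing at most $D'$ active children in a local run, and $D$ at the root. The proofs never add children, so they remain valid. Now $V(\mathcal A)$ needs only $D'$ tokens, which we keep in its control. It becomes a finite automaton of polynomial size, so $F$ is computable in polynomial time. The final question is reachability in the product of $P$ with $D$ copies of $V(\mathcal A_F)$.

If $D'=1$, the only token uses at most one seed. Hence $F$ consists of the seeds reachable from $\Phi(\emptyset)$ in the graph with an edge from $f$ to $f'$ whenever $f'\in\Phi(\{f\})$. Edges can be verified in NL, and so can membership in $F$. For each of the $D$ copies, guess the seed it uses, if any, and verify that this seed is in $F$. Then explore the product. ∎

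**Lemma 6.2.** *Suppose that every profile has at most $D$ letters $\mathsf r$, of which at most $D'$ precede a letter $\mathsf b$. Then every coverable state is coverable at the root of a $(D,D')$-tree.*

*Proof.* We show by induction on $h$ that every word of $L_h$ is the parent trace of a tree whose nodes have at most $D'$ children. Cut a local run for the word after its last broadcast, or at its start if it has none. Erase the children from which it receives nothing, whose messages were all ignored. At most $D'$ children remain, and the induction hypothesis applies to their traces. Restore the final letters $\downarrow$ by hearing them from the parent.

By Theorem 2.1 and Lemma 5.1, a coverable state ends a root run supported by $L$. The same erasure, without the cut, leaves this run with at most $D$ active children. ∎

**Lemma 6.3.** *If $T$ is a pattern language with $\mathsf{bb}\notin T$, then $\mathrm{Cover}_T[\mathsf{Graphs}]$ is in P. If also $\mathsf{rrb}\notin T$, it is in NL.*

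*Proof.* Every process broadcasts at most once. Let
$$B=\{c\in\Sigma:{\uparrow}c\in L\},\qquad B_a=\{c\in\Sigma:{\downarrow}a\,{\uparrow}c\in L\}.$$
By stability, a local run is supported by $L$ exactly when each active child is heard once, with a message in $B$ if no broadcast has yet been made, and in $B_a$ after a broadcast of $a$. Each message can be attributed to a new child. Therefore:

- $B$ is the least set that contains $c$ whenever some path from $q_{in}$, made of $\tau$-transitions and receptions of messages in $B$, is followed by $!!c$.
- $c\in B_a$ if and only if there is such a path with one additional move $\leadsto_a$ before $!!c$.
- $q_f$ is coverable if and only if some path from $q_{in}$ to $q_f$ receives only messages of $B$ before any broadcast, and only messages of $B_a$ after a broadcast of $a$.

These conditions can be checked in polynomial time. If $\mathsf{rrb}\notin T$, the paths in the first two conditions contain at most one reception. Membership in $B$ or $B_a$ is then witnessed by a chain of messages and paths, which can be guessed in logarithmic space. ∎

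**Proof of Theorem 3.4.** Lemma 4.1 gives the first row, and Lemma 4.3 gives all other lower bounds. Assume that $\mathsf b^*\mathsf{rb}\not\subseteq T$. Then $\mathsf b^{m+1}\mathsf{rb}\notin T$ for some $m$. Since $T$ is closed under subwords, all $T$-bounded protocols have index at most $m$.

A line rooted at the covering process is a $(2,1)$-tree, and every $(2,1)$-tree is a line. So $\mathrm{Cover}_T[\mathsf{Lines}]$ is in NL by Lemma 6.1.

On graphs, Theorem 3.5 gives the ExpSpace bound of the second row. If that row does not apply, then $\mathsf{bb}\notin T$ or $\mathsf r^{D+1}\notin T$ for some $D$. The first case is Lemma 6.3. In the second, Lemmas 6.2 and 6.1 with $D'=D$ give membership in P. If moreover $\mathsf{rrb}\notin T$, they apply with $D'=1$ and give membership in NL. ∎

## References

[1] M. F. Atig, A. Bouajjani and S. Qadeer. Context-bounded analysis for concurrent programs with dynamic creation of threads. *Logical Methods in Computer Science* 7(4), 2011.

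[2] A. R. Balasubramanian. Complexity of coverability in bounded path broadcast networks. *FSTTCS 2021*, LIPIcs 213, 35:1–35:16.

[3] A. R. Balasubramanian and F. Schmidt. The complexity of nested reset counter systems. *LICS 2026*. arXiv:2605.14850.

[4] P. Baumann, R. Majumdar, R. S. Thinniyam and G. Zetzsche. The complexity of bounded context switching with dynamic thread creation. *ICALP 2020*, LIPIcs 168, 111:1–111:16.

[5] R. Delpy, A. Muscholl and G. Sutre. On parameterized verification over tree topologies. *CONCUR 2026*. arXiv:2606.27172.

[6] G. Delzanno, A. Sangnier and G. Zavattaro. Parameterized verification of ad hoc networks. *CONCUR 2010*, LNCS 6269, 313–327.

[7] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, Marcel Dekker, 1997.

[8] S. M. German and A. P. Sistla. Reasoning about systems with many processes. *Journal of the ACM* 39(3):675–735, 1992.

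[9] L. Guillou, A. Sangnier and N. Sznajder. Phase-bounded broadcast networks over topologies of communication. *CONCUR 2024*, LIPIcs 311, 26:1–26:16. arXiv:2406.15202.

[10] R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

[11] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6:223–231, 1978.
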